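\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{{\cal L}}
\newcommand{\NN}{{\cal N}}
\newcommand{\GG}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}

\title{The chromatic number of Kneser hypergraphs of finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-dimensional subspaces of $\FF_q^n$ are the vertices of a hypergraph in which $r$ subspaces form an edge if their sum is direct. For $r=2$ this is the $q$-Kneser graph, and for sets the chromatic number of the corresponding hypergraph is given by the theorem of Alon, Frankl and Lov\'asz. For all $r\ge3$, $k\ge2$ and $q\ge7$ we determine the chromatic number in every dimension except $n=rk+r-2$, where we determine it up to a factor $1+O(1/q)$. Different formulas hold below and above this dimension. The formula above it is proved for all $q\ge3$, and for $q=2$ when $n\ge rk+r+2$.
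\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over $\FF_q$. A subspace of dimension $m$ is called an \emph{$m$-space}, and a $1$-space is called a \emph{point}. An $m$-space has $[m]=(q^m-1)/(q-1)$ points. Two subspaces \emph{meet} if they share a point, and otherwise they \emph{miss} each other. A \emph{matching} is a set of non-zero subspaces whose sum is direct. For $n\ge rk$, the \emph{$q$-Kneser hypergraph} $qK^r_{n:k}$ has the $k$-spaces of $V$ as vertices and the matchings formed by $r$ of them as edges. A set of vertices is \emph{independent} if it contains no edge, and the \emph{chromatic number} is the least number of independent sets that cover all vertices.

There are two natural kinds of independent sets. One consists of the $k$-spaces that meet a given $(r-1)$-space, and the other of the $k$-spaces that lie in a given $(rk-1)$-space. How large an independent set can be is the vector space version of the Erd\H os matching problem, see \cite{Feng}. Our subject is the chromatic number.

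For sets this number is known. Lov\'asz \cite{Lovasz} proved Kneser's conjecture, which is the case $r=2$. Confirming a conjecture of Erd\H os, Alon, Frankl and Lov\'asz \cite{AFL} showed that exactly $\lceil(n-r(k-1))/(r-1)\rceil$ colors are needed for the $k$-subsets of an $n$-set if no $r$ pairwise disjoint sets may have the same color. For vector spaces the case $r=2$ has been studied in several papers. Chowdhury, Godsil and Royle \cite{CGR} treated $k=2$. Blokhuis et al.\ \cite{HM} showed that the chromatic number is $[n-k+1]$ if $q\ge3$ and $n\ge2k+1$, or if $q=2$ and $n\ge2k+2$. For $n=2k$, Blokhuis, Brouwer and Sz\H onyi \cite{BBS} obtained the value $q^k+q^{k-1}$ when $q$ is large compared to $k$. We are not aware of an earlier determination for $r\ge3$ and $k\ge2$. In the following theorem the conditions on $q$ depend on neither $r$ nor $k$.

\begin{theorem}\label{main}
Let $r\ge3$, $k\ge2$ and $n\ge rk$, and let $\chi$ be the chromatic number of $qK^r_{n:k}$. Put $Q=q^{n-rk+1}$.
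\begin{enumerate}
\item If $q\ge3$ and $n\ge rk+r-1$, or if $q=2$ and $n\ge rk+r+2$, then
\[
\chi=\left\lceil\frac{q^{n-k+1}-1}{q^{r-1}-1}\right\rceil.
\]
\item If $q\ge7$ and $n\le rk+r-3$, then $\chi=Q^k+Q^{k-1}+\dots+Q+1$.
\item If $q\ge7$ and $n=rk+r-2$, then $\frac{q-1}{q+2}\,Q^k\le\chi\le Q^k+Q^{k-1}$.
\end{enumerate}
\end{theorem}

The bound $n\ge rk+r-1$ in (a) and the bound $n\le rk+r-3$ in (b) are best possible. If one formally puts $r=2$, then (a) and the upper bound in (c) become the values quoted above, whereas the range of (b) is empty. We do not determine the exact value in case (c).

The proof is not topological. We combine a stability result for independent sets with a lower bound for the number of vertices that are left over by too few independent sets of the natural kinds. For graphs this technique appears in \cite{HM} and \cite{Metsch}. Section \ref{seccover} contains the bounds for the number of vertices left over, Section \ref{secstab} the stability result, and Section \ref{secchrom} the colorings and the proof of Theorem \ref{main}.

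\section{Incomplete coverings}\label{seccover}

By a theorem of Bose and Burton \cite{BoseBurton}, it takes $[n-k+1]$ points to meet all $k$-spaces. The first lemma is a quantitative form of this. A bound of the same kind is used in \cite{HM}. Here and in the rest of the paper we put
\[
E=\frac{q^{(n-k+1)(k-1)}}{[k]}.
\]

\begin{lemma}\label{points}
Let $A$ be a set of at most $[n-k+1]$ points. Then at least $([n-k+1]-|A|)E$ of the $k$-spaces contain no point of $A$.
\end{lemma}
\begin{proof}
We count the chains $0=S_0\subset S_1\subset\dots\subset S_k$ in which $S_i$ is an $i$-space without a point of $A$. A given $S_i$ lies in $[n-i]$ subspaces of dimension $i+1$, and each point of $A$ excludes one of them. For $i\le k-2$ this leaves at least $[n-i]-[n-k+1]=q^{n-k+1}[k-1-i]$ choices, and for $i=k-1$ it leaves at least $[n-k+1]-|A|$. Each $k$-space is the last term of at most $[k][k-1]\cdots[1]$ chains, and dividing by this number gives the bound.
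\end{proof}

The second lemma deals with subspaces that contain $k$-spaces. That fewer than $m_k$ of them cannot contain all $k$-spaces is known in dual form, see \cite{BU,EM}. We need to know how many $k$-spaces remain.

\begin{lemma}\label{subspaces}
Let $1\le u\le n$, $Q=q^u$ and $m_j=Q^j+\dots+Q+1$. Given $N\le m_k$ subspaces of codimension $u$, the proportion of the $k$-spaces that lie in none of them is at least
\[
\left(1-\frac{2Q}{Q^2-1}\right)\frac{m_k-N}{Q^k}.
\]
\end{lemma}
\begin{proof}
Choose vectors $v_1,v_2,\dots$ of $V$ independently and uniformly at random. For a set $\HH$ of subspaces of codimension $u$, let $p_j(\HH)$ be the probability that no member of $\HH$ contains all of $v_1,\dots,v_j$. Define positive numbers
\[
c_j=\frac{Q}{Q+1}\prod_{i=1}^j\left(1-\frac{Q+1}{Q^{i+1}}\right).
\]
We show by induction on $j$ that every $\HH$ with $N=|\HH|\le m_{j+1}$ satisfies
\begin{equation}\label{quadratic}
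p_j(\HH)\ge c_j\,\frac{(m_j-N)(m_{j+1}-N)}{Q^{2j+1}}.
\end{equation}
The right-hand side is not positive for $N\ge m_j$, so let $N<m_j$. If $j=0$, then $N=0$ and both sides equal $1$.

Let $j\ge1$ and write $a=m_j$ and $b=m_{j+1}$, so that $Qm_{j-1}=a-1$ and $Qa=b-1$. Let $\HH'$ consist of the members of $\HH$ that contain $v_j$, and put $x=|\HH'|$. Then $p_j(\HH)=\EE\,p_{j-1}(\HH')$, and the induction hypothesis applies to $\HH'$ because $x\le N<m_j$. We have $\EE\,x=N/Q$. Two members of $\HH$ intersect in codimension at most $2u$, so $\EE\,x(x-1)\ge N(N-1)/Q^2$. Hence
\begin{align*}
Q^2\,\EE\,(m_{j-1}-x)(m_j-x)&\ge(a-1)(b-1)-(a+b-2-Q)N+N(N-1)\\
&=(a-N)(b-N-Q-1)\\
&\ge\left(1-\frac{Q+1}{Q^{j+1}}\right)(a-N)(b-N),
\end{align*}
where we used $a+b-1=(Q+1)a$ and $b-N\ge Q^{j+1}$. This proves \eqref{quadratic}.

Now choose $S$ uniformly among the $k$-spaces that contain $v_1,\dots,v_k$. The distribution of $S$ is invariant under $\mathrm{GL}(V)$ and thus uniform. Therefore the proportion in the statement is at least $p_k(\HH)$. It remains to note that $m_{k+1}-N\ge Q^{k+1}$ and
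\[
c_k\ge\frac{Q}{Q+1}\left(1-\frac{Q+1}{Q(Q-1)}\right)=1-\frac{2Q}{Q^2-1}.\qedhere
\]
\end{proof}

\section{A stability result}\label{secstab}

From now on $r\ge3$, $k\ge2$ and $n\ge rk$. The number of $k$-spaces of $V$ is denoted by $\gauss{n}{k}$, and we put
\[
t=r-1,\qquad u=n-rk+1,\qquad Q=q^u,\qquad g=Q^{-k}\gauss{n}{k}.
\]
Thus $t\ge2$, $u\ge1$ and $n-k=tk+u-1$. In the three parts of Theorem \ref{main} we have $u>t$, $u<t$ and $u=t$, respectively.

\begin{theorem}\label{stability}
Let $F$ be an independent set of $qK^r_{n:k}$.
\begin{enumerate}
\item Suppose that $q\ge3$ and $u\ge t+1$, or that $q=2$ and $u\ge t+4$. Then there is a subspace $W$ of some dimension $w\le t$ that is missed by at most $([t]-[w])E$ members of $F$.
\item If $q\ge7$ and $u<t$, then the members of $F$ lie in a common $(rk-1)$-space, or $|F|<g/2$.
\item If $q\ge7$ and $u=t$, then $|F|\le\frac{q+2}{q-1}\,g$.
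\end{enumerate}
\end{theorem}

We need some estimates and four lemmata. Put $\theta=q/(q-1)$ and $\gamma=1-q^{-1}-q^{-2}$. Then $[m]\le\theta q^{m-1}$ and
\[
\prod_{i\ge1}(1-q^{-i})\ge(1-q^{-1})(1-q^{-2})\Bigl(1-\sum_{i\ge3}q^{-i}\Bigr)\ge\gamma.
\]
Consequently
\begin{equation}\label{gaussian}
1\le q^{-ab}\gauss{a+b}{b}=\prod_{i=1}^b\frac{1-q^{-a-i}}{1-q^{-i}}\le\frac1\gamma,
\end{equation}
and the product in \eqref{gaussian} is non-decreasing in $a$ and in $b$. In particular $g\ge q^{k(tk-1)}$.

Let $\NN$ be a set of subspaces and let $Y$ be a subspace. A subspace $X$ \emph{blocks $\NN$ at $Y$} if $X$ misses $Y$ and meets every member of $\NN$ that contains $Y$.

\begin{lemma}\label{branch}
Suppose that an $x$-space blocks $\NN$ at the $i$-space $Y$, and that every $(i+1)$-space lies in at most $b$ members of $\NN$. Then $Y$ lies in at most $[x]b$ members of $\NN$.
\end{lemma}
\begin{proof}
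Each member through $Y$ contains one of the $(i+1)$-spaces $Y+P$, where $P$ is a point of the blocking subspace.
\end{proof}

For a subspace $T$ and an integer $s\ge2$, a set of non-zero subspaces is called \emph{$(T,s)$-free} if it has no members $S_1,\dots,S_s$ for which the sum $T+S_1+\dots+S_s$ is direct. So the independent sets are the $(0,r)$-free sets of $k$-spaces. The next lemma adapts the peeling procedure of Kupavskii and Zakharov \cite{KZ}. See \cite{IK} for related structure theorems on intersecting families of subspaces.

\begin{lemma}\label{peel}
Let $\NN$ be a $(T,s)$-free set of $k$-spaces. Then there are sets $\LL_j$ of $j$-spaces, $1\le j\le k$, with the following properties.
\begin{enumerate}
\item Every member of $\NN$ contains a member of $\LL_1\cup\dots\cup\LL_k$.
\item $\LL_k\subseteq\NN$, and $\LL_1\cup\LL_2$ is $(T,s)$-free.
\item At every subspace of dimension less than $j$, the set $\LL_j$ is blocked by a subspace of dimension at most $x_j=\dim T+(s-1)j$.
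\item For $0\le i\le j$, every $i$-space lies in at most $[x_j]^{j-i}$ members of $\LL_j$. In particular $|\LL_j|\le[x_j]^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting with $\NN$, we do the following for $j=k,k-1,\dots,1$. As long as possible, we replace a member of the current set by one of its proper non-zero subspaces in such a way that the set stays $(T,s)$-free. If that subspace is already present, the member is simply deleted. The sum of the dimensions decreases, so this ends with a set $\GG_j$, all of whose members have dimension at most $j$. Let $\LL_j$ be the set of $j$-spaces in $\GG_j$, and continue with $\GG_j\setminus\LL_j$.

Property (a) and $\LL_k\subseteq\NN$ are clear from the construction. Points cannot be replaced, so $\LL_1\cup\LL_2=\GG_2$, and (b) follows.

For (c), let $\dim Y<j$. If $Y=0$, take a maximal collection of members of $\GG_j$ whose sum with $T$ is direct. It has at most $s-1$ members, and its sum with $T$ meets every member of $\GG_j$. Now let $Y\ne0$. We may assume that $Y$ lies in some $S\in\LL_j$, as otherwise the zero subspace blocks $\LL_j$ at $Y$. Since $S$ cannot be replaced by $Y$, there are $S_1,\dots,S_{s-1}\in\GG_j$ such that $T+Y+S_1+\dots+S_{s-1}$ is direct. Then $X=T+S_1+\dots+S_{s-1}$ misses $Y$ and has dimension at most $x_j$. As $\GG_j$ is $(T,s)$-free, $X$ meets all its members. This proves (c), and (d) follows by repeated use of Lemma \ref{branch}.
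\end{proof}

For the remainder of the section, $F$ is an independent set, and $\LL_1,\dots,\LL_k$ are the sets that Lemma \ref{peel} provides for $\NN=F$, $T=0$ and $s=r$. Thus $x_j=tj$.

\begin{lemma}\label{small}
Let $q\ge3$ and $\dim T\le k-1$. Then every $(T,t)$-free subset $\NN$ of $\LL_k$ has at most $2g/(q-1)^2$ members.
\end{lemma}
\begin{proof}
Applying Lemma \ref{peel} to $\NN$ with $s=t$, we obtain sets $\LL'_j$ of $j$-spaces with
\[
|\LL'_j|\le[k-1+(t-1)j]^j\le[tk]^jq^{-j((t-1)(k-j)+1)}\le[tk]^jq^{-k}.
\]
The last step uses $t\ge2$ and $j(k-j+1)\ge k$. Every member of $\NN$ contains a member of some $\LL_j'$, and a $j$-space lies in at most $[tk]^{k-j}$ members of $\LL_k$. Hence
\[
|\NN|\le k[tk]^kq^{-k}\le k\theta^kq^{-k}g=\frac{kg}{(q-1)^k}\le\frac{2g}{(q-1)^2}.\qedhere
\]
\end{proof}

The bound $[tk]^k$ for $|\LL_k|$ can exceed $g$ by a factor that is exponential in $k$. The following lemma avoids this loss, which is why the condition on $q$ in parts (b) and (c) of Theorem \ref{stability} does not involve $k$.

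\begin{lemma}\label{top}
If $q\ge3$ and no $(rk-1)$-space contains all members of $F$, then
\[
|\LL_k|\le\left(\frac1{q-1}+\frac2{(q-1)^2}\right)g.
\]
\end{lemma}
\begin{proof}
For a $(k-1)$-space $T$, let $Z(T)$ be the span of $T$ and the members of $\LL_k$ through $T$. If $X$ blocks $\LL_k$ at $T$, then each of these members is spanned by $T$ and a point of $X$, so
\begin{equation}\label{span}
Z(T)\subseteq T+X.
\end{equation}
Hence $\dim Z(T)\le k-1+tk=rk-1$. Fix $T$ such that $Z=Z(T)$ has the largest possible dimension, and write $\dim Z=rk-1-e$ with $e\ge0$. Then every $(k-1)$-space lies in at most $[tk-e]$ members of $\LL_k$.

Call a member of $\LL_k$ \emph{good} if it is one of $t$ members $S_1,\dots,S_t$ of $\LL_k$ for which $T+S_1+\dots+S_t$ is direct. The other members form a $(T,t)$-free set, so by Lemma \ref{small} there are at most $2g/(q-1)^2$ of them. It suffices to show that at most $g/(q-1)$ members are good.

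With $S_1,\dots,S_t$ as above, $X=S_1+\dots+S_t$ meets every member of $F$, since $F$ is independent. Thus $X$ blocks $\LL_k$ at $T$. By \eqref{span}, the $(rk-1)$-space $T+X$ contains $Z$ as well as each $S_i$. Therefore
\begin{equation}\label{good}
\dim(S\cap Z)\ge k-e\quad\text{for every good }S.
\end{equation}

Case 1. We have $e=0$.

Then all good members lie in the $(rk-1)$-space $Z$. By hypothesis some $A\in F$ does not lie in $Z$, so $T'=A\cap Z$ has dimension at most $k-1$. A subspace of $Z$ that misses $T'$ also misses $A$. As $F$ is independent, the good members thus form a $(T',t)$-free set. By Lemma \ref{small} their number is at most $2g/(q-1)^2\le g/(q-1)$.

Case 2. We have $e\ge1$.

Put $f=\min\{e,k\}$. By \eqref{good} every good member contains a $(k-f)$-space of $Z$. Since $tk-1\le n-k$, the monotonicity in \eqref{gaussian} shows that the number of $(k-f)$-spaces of $Z$ is at most
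\[
\gauss{tk-1+k-f}{k-f}\le q^{(k-f)(tk-1)}q^{-k(n-k)}\gauss{n}{k}=q^{-f(tk-1)}g.
\]
Applying Lemma \ref{branch} $f-1$ times, we see that each of them lies in at most
\[
[tk]^{f-1}[tk-e]\le\theta^fq^{f(tk-1)-f}
\]
members of $\LL_k$. So at most $(\theta/q)^fg\le g/(q-1)$ members are good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
(a) Put $d=u-t$. As $\LL_1$ is $(0,r)$-free, its points span a subspace of dimension at most $t$. Note that $[t]-[w]\ge q^{t-1}$ for $w<t$.

First let $k=2$. Take for $W$ the span of $\LL_1$. The members of $F$ that miss $W$ belong to $\LL_2$. If $w=t$, there are none, because $\LL_1\cup\LL_2$ is $(0,r)$-free. If $w<t$, we use $n=3t+d+1$ and $q+1\le(q-1)^2q^{d-1}$ to obtain
\[
|\LL_2|\le[2t]^2\le\frac{q^{4t}}{(q-1)^2}\le\frac{q^{4t+d-1}}{q+1}=q^{t-1}E\le([t]-[w])E.
\]

Now let $k\ge3$. Call a point $P$ \emph{heavy} if no subspace of dimension at most $tk$ blocks $F$ at $P$. Take for $W$ the span of the heavy points of $\LL_1$.

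Suppose that $w=t$ and that some $S\in F$ misses $W$. Then $S$ and $t$ heavy points spanning $W$ form a matching of size $r$. Whenever a heavy point $P$ belongs to a matching of $r$ subspaces of dimension at most $k$, the sum of the other $t$ subspaces does not block $F$ at $P$. Some member of $F$ therefore misses this sum and can take the place of $P$ in the matching. After $t$ such steps we have an edge inside $F$, a contradiction. This settles the case $w=t$.

Let $w<t$. A member of $F$ that misses $W$ contains a point of $\LL_1$ outside $W$, or it contains a member of $\LL_j$ for some $j\ge2$. Put $M=q^{(n-k)(k-1)}$. At most $[t]-[w]$ points of $\LL_1$ lie outside $W$, and these are not heavy. By Lemma \ref{branch} and \eqref{gaussian}, each of them lies in at most
\[
[tk]\gauss{n-2}{k-2}\le\gamma^{-1}\theta q^{-u}M\le\gamma^{-1}\theta q^{-(d+2)}M
\]
members of $F$. For $2\le j\le k$, the number of $k$-spaces that contain a member of $\LL_j$ is at most
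\[
[tj]^j\gauss{n-j}{k-j}\le\gamma^{-1}\theta^jq^{j(tj-1)+(k-j)(n-k)}=\gamma^{-1}\theta^jq^{-(j-1)(t(k-j)+d)}\,q^{t-1}M,
\]
and for $j=k$ the factor $\gamma^{-1}$ can be omitted. We have $t(k-j)\ge2$ for $j<k$, and $\theta^kq^{-(k-1)d}\le\theta^3q^{-2d}$. Summing up, at most $([t]-[w])\varepsilon M$ members of $F$ miss $W$, where
\[
\varepsilon=\frac{\theta^3}{q^{2d}}+\frac1\gamma\left(\frac{\theta^2}{q^{d+2}-\theta}+\frac{\theta}{q^{d+2}}\right).
\]
The number $\theta\varepsilon$ decreases when $q$ or $d$ increases. It is less than $0.96$ for $(q,d)=(3,1)$ and less than $0.83$ for $(q,d)=(2,4)$. Hence $\varepsilon M\le M/\theta\le Mq^{k-1}/[k]=E$, as required.

(b) Assume that no $(rk-1)$-space contains all members of $F$. By \eqref{gaussian} we have $\gauss{n-j}{k-j}\le q^{-j(n-k)}\gauss{n}{k}$. So the number of $k$-spaces that contain a member of $\LL_j$ is at most
\[
\theta^jq^{j(tj-1)-j(n-k)+uk}g=\theta^jq^{-(k-j)(tj-u)}g.
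\]
Using this for $j<k$ and Lemma \ref{top} for $j=k$, we find
\begin{equation}\label{total}
\frac{|F|}{g}\le\frac1{q-1}+\frac2{(q-1)^2}+\sigma,\qquad\text{where }\sigma=\sum_{j=1}^{k-1}\theta^jq^{-(k-j)(tj-u)}.
\end{equation}
So far we have not used that $u<t$. If $k=2$, this condition gives $\sigma\le\theta/q=1/(q-1)$. If $k\ge3$, it gives $(k-j)(tj-u)\ge j+1$ for $1\le j<k$. Indeed, for $j=1$ the first factor is at least $2$, and for $j\ge2$ the second factor is at least $2j-1$. Hence
\[
\sigma\le\frac1q\sum_{j\ge1}(q-1)^{-j}=\frac1{q(q-2)}\le\frac1{q-1}.
\]
In both cases $|F|/g\le2q/(q-1)^2$, which is less than $1/2$ for $q\ge7$.

(c) If the members of $F$ lie in an $(rk-1)$-space, then $|F|\le\gauss{n-u}{k}\le g$ by \eqref{gaussian}. Otherwise \eqref{total} holds. As $u=t$, the first term of $\sigma$ is $\theta$, and $(k-j)(tj-u)\ge2(j-1)\ge j$ for $2\le j<k$. Therefore
\[
\frac{|F|}{g}\le1+\frac2{q-1}+\frac2{(q-1)^2}+\frac1{(q-1)(q-2)}\le\frac{q+2}{q-1}.\qedhere
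\]
\end{proof}

\section{The chromatic number}\label{secchrom}

We keep the notation of Section \ref{secstab}, write $m_k=Q^k+\dots+Q+1$, and let $\chi$ be the chromatic number of $qK^r_{n:k}$. The upper bounds come from three colorings, which exist for every $q$. The first uses a covering result of Beutelspacher \cite{Beutelspacher}, the second is dual to the geometric spreads of \cite{BU}, and the third extends the known coloring for $r=2$ and $n=2k$, see \cite{CGR,BBS}.

\begin{example}\label{exa}
Let $U$ be an $(n-k+1)$-space, so that every $k$-space meets $U$. For $m\ge t$, the points of an $m$-space can be covered by $\lceil[m]/[t]\rceil$ subspaces of dimension $t$, see \cite{Beutelspacher}. Cover $U$ in this way. The $k$-spaces that meet a fixed member of the cover form an independent set. Hence $\chi\le\lceil[n-k+1]/[t]\rceil$.
\end{example}

\begin{example}\label{exb}
Let $u\le t$. Then $n-u(k+1)=(r-u)k-1>0$, so there is a surjective $\FF_q$-linear map from $V$ to $\FF_Q^{k+1}$. The image of a $k$-space lies in one of the $m_k$ hyperplanes of the $\FF_Q$-space $\FF_Q^{k+1}$. The preimages of these hyperplanes have dimension $n-u=rk-1$. Hence $\chi\le m_k$.
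\end{example}

\begin{example}\label{exc}
Let $u=t$, so that $n=t(k+1)+k-1$. Identify a $t(k+1)$-space $U$ of $V$ with $\FF_Q^{k+1}$, and let $T$ be an $\FF_Q$-hyperplane of $U$. The $Q^k$ one-dimensional $\FF_Q$-subspaces of $U$ that are not in $T$ are $t$-spaces of $V$, and they cover $U\setminus T$. If a $k$-space $S$ meets none of them, then $(S+T)\cap U=T$. In this case $S$ lies in a subspace $H$ with $H\cap U=T$ and $H+U=V$. There are $q^{t(k-1)}=Q^{k-1}$ such subspaces $H$, and they have dimension $rk-1$. Hence $\chi\le Q^k+Q^{k-1}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Only the lower bounds remain. Let $F_1,\dots,F_\chi$ be independent sets that cover all $k$-spaces.

(a) Assume that $\chi[t]<[n-k+1]$. For each $F_i$ choose a subspace $W_i$ of dimension $w_i\le t$ as in Theorem \ref{stability}(a), and let $A$ be the set of points that lie in some $W_i$. Then $|A|\le\sum_i[w_i]<[n-k+1]$. Every $k$-space without a point of $A$ belongs to some $F_i$ and misses $W_i$. Lemma \ref{points} therefore yields
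\[
\Bigl([n-k+1]-\sum_{i=1}^\chi[w_i]\Bigr)E\le\sum_{i=1}^\chi([t]-[w_i])E.
\]
This says that $[n-k+1]\le\chi[t]$, a contradiction.

(b) By Example \ref{exb} we have $\chi\le m_k$. Number the sets such that exactly for $i\le N$ the members of $F_i$ lie in an $(rk-1)$-space $H_i$. The subspaces $H_i$ have codimension $u$. Since $Q\ge7$, we have $1-2Q/(Q^2-1)>1/2$. By Lemma \ref{subspaces}, at least $(m_k-N)g/2$ of the $k$-spaces lie in no $H_i$. These belong to the remaining $\chi-N$ sets, so Theorem \ref{stability}(b) gives
\begin{equation}\label{count}
(m_k-N)\frac g2\le\sum_{i>N}|F_i|\le(\chi-N)\frac g2.
\end{equation}
Hence $\chi\ge m_k$.

(c) There are $Q^kg$ vertices, and by Theorem \ref{stability}(c) each $F_i$ contains at most $\frac{q+2}{q-1}\,g$ of them.
\end{proof}

\textsc{Remark}. The second inequality in \eqref{count} is strict unless $N=\chi$. In the situation of Theorem \ref{main}(b), every color class of every optimal coloring thus lies in an $(rk-1)$-space.

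\textsc{Remark}. The formula in Theorem \ref{main}(a) fails whenever $rk\le n\le rk+r-2$. For $u<t$ this follows from Example \ref{exb}, since
\[
\frac{[n-k+1]}{[t]}\ge q^{tk+u-t}=q^{(t-u)(k-1)}Q^k\ge2Q^k>m_k.
\]
For $u=t$ the formulas in (a) and (b) both give $m_k$, and Example \ref{exc} uses fewer colors. We do not know whether that example is optimal. The cases $q\le5$ of (b), and the three dimensions $rk+r-1\le n\le rk+r+1$ for $q=2$, are also not decided here.

\begin{thebibliography}{99}

\bibitem{AFL}
N.~Alon, P.~Frankl, and L.~Lov\'asz.
The chromatic number of Kneser hypergraphs.
\emph{Trans. Amer. Math. Soc.}, 298:359--370, 1986.

\bibitem{Beutelspacher}
A.~Beutelspacher.
On $t$-covers in finite projective spaces.
\emph{J. Geom.}, 12:10--16, 1979.

\bibitem{BU}
A.~Beutelspacher and J.~Ueberberg.
A characteristic property of geometric $t$-spreads in finite projective spaces.
\emph{European J. Combin.}, 12:277--281, 1991.

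\bibitem{HM}
A.~Blokhuis, A.~E. Brouwer, A.~Chowdhury, P.~Frankl, T.~Mussche, B.~Patk\'os, and T.~Sz\H onyi.
A Hilton-Milner theorem for vector spaces.
\emph{Electron. J. Combin.}, 17:R71, 2010.

\bibitem{BBS}
A.~Blokhuis, A.~E. Brouwer, and T.~Sz\H onyi.
On the chromatic number of $q$-Kneser graphs.
\emph{Des. Codes Cryptogr.}, 65:187--197, 2012.

\bibitem{BoseBurton}
R.~C. Bose and R.~C. Burton.
A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes.
\emph{J. Combin. Theory}, 1:96--104, 1966.

\bibitem{CGR}
A.~Chowdhury, C.~Godsil, and G.~Royle.
Colouring lines in projective space.
\emph{J. Combin. Theory Ser. A}, 113:39--52, 2006.

\bibitem{EM}
J.~Eisfeld and K.~Metsch.
Blocking $s$-dimensional subspaces by lines in $\mathrm{PG}(2s,q)$.
\emph{Combinatorica}, 17:151--162, 1997.

\bibitem{Feng}
B.~Feng, C.~Shangguan, Y.~Yang, and C.~Zhang.
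An Erd\H os matching conjecture for vector spaces.
arXiv:2606.24529, 2026.

\bibitem{IK}
F.~Ihringer and A.~Kupavskii.
Structure of $t$-intersecting families of vector spaces.
arXiv:2605.02698, 2026.

\bibitem{KZ}
A.~Kupavskii and D.~Zakharov.
Spread approximations for forbidden intersections problems.
\emph{Adv. Math.}, 445:109653, 2024.

\bibitem{Lovasz}
L.~Lov\'asz.
Kneser's conjecture, chromatic number, and homotopy.
\emph{J. Combin. Theory Ser. A}, 25:319--324, 1978.

\bibitem{Metsch}
K.~Metsch.
The chromatic number of two families of generalized Kneser graphs related to finite generalized quadrangles and finite projective $3$-spaces.
arXiv preprint, 2021.

\end{thebibliography}

\end{document}
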